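# Two weighted sums prove Steinerberger's curvature theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Steinerberger defined the curvature of a graph through the equation $Dw=n\mathbf 1$, where $D$ is the distance matrix, and proved Bonnet–Myers, Cheng and Lichnerowicz theorems for it. We prove all three at full strength from two weighted sums. The first sum is known. The second gives the Lichnerowicz inequality directly, without the diameter or the Bonnet–Myers theorem. The same sums replace Steinerberger's separate argument for arbitrary weights. They also show that his Lichnerowicz inequality holds unchanged when $Dw=n\mathbf 1$ has no solution and curvature is defined by the pseudoinverse.

## 1. The theorem

Let $G=(V,E)$ be a finite connected simple graph with $n\ge2$ vertices, distance matrix $D=(d(u,v))$ and diameter $\Delta$. For $f:V\to\mathbb R$ put
$$\mathcal E(f)=\sum_{\{x,y\}\in E}(f(x)-f(y))^2 .$$
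The spectral gap of the Laplacian is
$$\lambda_1=\min\Big\{\mathcal E(f):\ \sum_u f(u)=0,\ \sum_u f(u)^2=1\Big\}.$$
For $w\in\mathbb R^V_{\ge0}$ write
$$W=\sum_v w_v,\qquad K=\min_v w_v .$$
Then $W\ge nK$, with equality exactly when $w$ is constant. We read $2/K$ as $\infty$ when $K=0$.

By the main theorem of [S] we mean the three assertions of its abstract, in the stronger forms given in its Theorems 1 and 3.

**Theorem A (Steinerberger).** *Suppose that $w\ge0$ and $Dw=n\mathbf 1$. Then:*

- **(a)** *(Bonnet–Myers)* $\Delta\le 2n/W\le 2/K$.
- **(b)** *(Cheng)* *If $\Delta K=2$, then $w$ is constant.*
- **(c)** *(Lichnerowicz)* $\lambda_1\ge W/(2n^2)\ge K/(2n)$.

## 2. Known proofs and what is new

### Known proofs

Steinerberger deduces Theorem A from a minimax inequality [S, Theorem 4], which he calls the strongest result of his paper and proves with von Neumann's minimax theorem. Von Neumann's theorem has since been removed:

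- Huang [H] proved the minimax inequality in one line.
- Chen and Tsui [CT] proved in one line that $W$ does not depend on the solution $w$.
- Cushing, Kamtue, Law, Liu, Münch and Peyerimhoff [C+, §5] proved $\Delta\le2/K$ and (b) by summing the triangle inequality. Their line gives all of (a).

For (c), the simplest proof I know in the literature is the one in [S, §3.6], with (a) supplied by [C+]. It has four steps.

1. Prove the Bonnet–Myers bound (a).
2. Show by pigeonhole that a normalized minimizer $f$ has $\|f\|_\infty\ge n^{-1/2}$.
3. Use a sign change of $f$ to find two vertices at which its values differ by at least $n^{-1/2}$.
4. Apply Cauchy–Schwarz along a shortest path between them to get $\lambda_1\ge1/(n\Delta)$, and insert (a).

There are two related results. Devriendt, Ottolini and Steinerberger [DOS] prove a Lichnerowicz bound for resistance curvature, using an identity between effective resistances and the Laplacian spectrum. Fung and Lim [FL] prove analogues of Theorem A for digraphs, working with Chung's normalized Laplacian.

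### What is new

To my knowledge, the following are new.

- **A direct proof of (c).** We keep the Cauchy–Schwarz inequality of step 4 and replace steps 1–3 by the expansion of a square. The proof is the single chain (2) below. It uses no diameter bound, triangle inequality or extremal vertices.
- **One proof for Theorem A and [S, Theorem 5].** The latter treats arbitrary positive weights. It is proved in [S] by an independent argument involving the average distance, a case distinction and a ball containing half the vertices. Here it follows from the same two sums, with better constants (Corollary B).
- **Part (c) without solvability of $Dw=n\mathbf 1$** (Corollary C).

The simplification of Theorem A lies entirely in (c). I do not shorten the known one-line proofs of (a), (b) or the minimax inequality. They are reproduced with credit so that this note is complete.

The ingredients of (2) are classical. Summing a path inequality over all pairs of vertices is the idea of the canonical path method [DS]. Mohar [M] relates $\lambda_1$ to the unweighted sum of all distances, and [DOS] bounds an unweighted sum of resistances using the minimum curvature. The point here is to weight one endpoint by $w$ and leave the other unweighted. Summing over the unweighted endpoint removes the cross term of the square, and summing over the weighted endpoint produces $Dw$. This gives the total curvature $W$ that (c) requires, rather than only $nK$.

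## 3. Proof of Theorem A

We first prove two inequalities for an arbitrary $w\ge0$.

**First sum** (as in [C+]). Choose $a,b$ with $d(a,b)=\Delta$. By the triangle inequality,
$$\Delta W\ \le\ \sum_v w_v\big(d(a,v)+d(b,v)\big)\ =\ (Dw)_a+(Dw)_b. \tag{1}$$

**Second sum.** Let $f$ attain the minimum defining $\lambda_1$. Cauchy–Schwarz along a shortest path $u=x_0,\dots,x_k=v$ gives
$$(f(u)-f(v))^2\le k\sum_{i=1}^k\big(f(x_i)-f(x_{i-1})\big)^2\le \lambda_1\,d(u,v).$$
Since $\sum f=0$ and $\sum f^2=1$, expanding the square gives $\sum_u(f(u)-f(v))^2=1+nf(v)^2$. Hence
$$W+nK\ \le\ \sum_{v}w_v\sum_u\big(f(u)-f(v)\big)^2\ \le\ \lambda_1\sum_u (Dw)_u. \tag{2}$$

**Conclusion.** If $Dw=n\mathbf 1$, then $W>0$, and (1) and (2) give
$$\Delta\, nK\le\Delta W\le2n,\qquad\qquad \lambda_1\ge\frac{W+nK}{n^2}.$$
The first chain is (a). If $\Delta K=2$, its two ends agree, so $W=nK$ and $w$ is constant. This is (b). The second inequality, together with $W\ge nK$, implies (c). ∎

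**Remark on the constant.** The proof gives $\lambda_1\ge2K/n$, four times the bound in [S]. Equality holds for a single edge, where $n=K=\lambda_1=2$. I claim no novelty for this constant when $Dw=n\mathbf 1$: combining (a) with McKay's inequality $\lambda_1\ge4/(n\Delta)$ (see [M]) gives $\lambda_1\ge2W/n^2$, which is at least as strong.

## 4. When $Dw=n\mathbf 1$ has no solution

For an arbitrary $w>0$, [S, Theorem 5] states that
$$\Delta\le\frac{8\|Dw\|_\infty}{nK},\qquad \lambda_1\ge\frac{K}{8\|Dw\|_\infty}.$$
Since (1) and (2) did not use the curvature equation, they already contain this result.

**Corollary B.** *For every $w\in\mathbb R^V_{>0}$,*
$$\Delta\le\frac{2\|Dw\|_\infty}{W}\le\frac{2\|Dw\|_\infty}{nK},
\qquad
\lambda_1\ge\frac{W+nK}{\|Dw\|_1}\ge\frac{2K}{\|Dw\|_\infty}.$$

*Proof.* Apply (1) and (2), then use $W\ge nK$ and $\sum_u(Dw)_u=\|Dw\|_1\le n\|Dw\|_\infty$. ∎

When $Dw=n\mathbf 1$ has no solution, Steinerberger defines the curvature to be $w=D^\dagger(n\mathbf 1)$, where $D^\dagger$ is the Moore–Penrose pseudoinverse. Entries of $Dw$ can then exceed $n$. For example, the graph $K_{1,1,1,4}$ has $n=7$ and $\|Dw\|_\infty=7.875$ [S, Table 1]. His bounds depend on $\|Dw\|_\infty$, and he asks in [S, §2.5] whether the entries of $Dw$ are always comparable to $n$.

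For the Lichnerowicz inequality this question can be bypassed, because (2) involves only the sum of the entries.

**Corollary C.** *Let $w=D^\dagger(n\mathbf 1)$ and suppose that $w\ge0$. Whether or not $Dw=n\mathbf 1$,*
$$\lambda_1\ge\frac{W+nK}{n^2}\ge\frac{2K}{n}.$$

*Proof.* The matrix $P=DD^\dagger$ is the orthogonal projection onto the range of $D$. Therefore
$$\sum_u(Dw)_u=n\langle\mathbf 1,P\mathbf 1\rangle=n\|P\mathbf 1\|_2^2\le n\|\mathbf 1\|_2^2=n^2 .$$
Insert this in (2). ∎

Thus (c) holds for every nonnegatively curved graph under Steinerberger's full definition of curvature. I make no such claim for (a).

## 5. The remaining theorems of [S]

For completeness we prove the other two numbered theorems of [S]. Neither was used above. Assume that $w\ge0$ and $Dw=n\mathbf 1$.

**Reverse Bonnet–Myers** [S, Theorem 2]. *We have $W\ge n^2/((n-1)\Delta)$, with equality if and only if $G$ is complete.*

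*Proof.* The sum on the right of (2) satisfies
$$n^2=\sum_u(Dw)_u=\sum_v w_v\sum_{u\ne v}d(u,v)\le (n-1)\Delta W .$$
If equality holds, any vertex $v$ with $w_v>0$ is at distance $\Delta$ from every other vertex. Since $v$ has a neighbour, $\Delta=1$. Conversely, $\Delta=1$ gives equality. ∎

**Minimax inequality** [S, Theorem 4]. *Every probability vector $\nu$ on $V$ satisfies*
$$\min_u(D\nu)_u\le \frac nW\le\max_u(D\nu)_u,$$
*and $n/W$ is the only number with this property.*

*Proof* (Huang [H]). By symmetry of $D$, we have $\langle w,D\nu\rangle=\langle Dw,\nu\rangle=n$. So $n/W$ is a weighted average of the entries of $D\nu$, which proves both inequalities. For uniqueness take $\nu=w/W$, as in [S]; then every entry of $D\nu$ equals $n/W$. ∎

Uniqueness also shows that $W$ is the same for all nonnegative solutions, which is [S, Proposition 3].

## References

[C+] D. Cushing, S. Kamtue, E. Law, S. Liu, F. Münch, N. Peyerimhoff, *A note on Steinerberger's curvature for graphs*, arXiv:2404.17860.

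[CT] W.-C. Chen, M.-P. Tsui, *On Steinerberger curvature and graph distance matrices*, Discrete Math. 348 (2025), 114475; arXiv:2309.16156.

[DOS] K. Devriendt, A. Ottolini, S. Steinerberger, *Graph curvature via resistance distance*, arXiv:2302.06021.

[DS] P. Diaconis, D. Stroock, *Geometric bounds for eigenvalues of Markov chains*, Ann. Appl. Probab. 1 (1991), 36–61.

[FL] K. Fung, J. Lim, *Steinerberger curvature on digraphs: discrete Bonnet–Myers and Lichnerowicz theorems*, arXiv:2607.04878.

[H] Y. C. Huang, *A one-line proof of a minimax theorem (for a notion of curvature on finite graphs)*, arXiv:2405.13047.

[M] B. Mohar, *Eigenvalues, diameter, and mean distance in graphs*, Graphs Combin. 7 (1991), 53–64.

[S] S. Steinerberger, *Curvature on graphs via equilibrium measures*, J. Graph Theory 103 (2023), 415–436; arXiv:2202.01658.
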